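# The inverse Ising problem out of equilibrium: optimal reconstruction of asymmetric couplings from steady-state snapshots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin system with asymmetric couplings relaxes to a steady state whose likelihood is unknown and whose pair correlations are too few to fix the couplings. We determine how many independent snapshots of this steady state are needed to reconstruct the full coupling matrix. We consider $N$ spins under sequential Glauber dynamics in zero field, with couplings of spectral norm at most $\beta$, where $\beta$ lies below a constant independent of $N$. For a class of couplings that contains the asymmetric Sherrington–Kirkpatrick model, of order $N/(\beta^6\epsilon^2)$ snapshots are necessary and sufficient for relative error $\epsilon$. The upper bound is reached in polynomial time. A spectral method extracts each row of the coupling matrix from four-spin correlations, and an iteration based on exact stationarity relations removes its bias. The lower bound holds for every reconstruction method.

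## I. Introduction and applications

Many networks of interest are directed: a neuron or a gene can act on another without being acted on in return. Directed couplings are usually inferred by following the system in time. Some experiments rule this out. Single-cell sequencing, for instance, destroys each cell it measures, so the data are independent snapshots.

In their review of inverse statistical problems, Nguyen, Zecchina and Berg [1] distinguish three settings. Two of them are well developed.

- **Equilibrium samples.** Santhanam and Wainwright gave lower bounds on the number of samples [2]. Interaction screening and logistic regression come with performance guarantees [3,4], including for the dense Sherrington–Kirkpatrick (SK) model [5]. These results require symmetric couplings.
- **Time series.** The likelihood is explicit for asymmetric couplings as well, and mean-field methods are available [6,7].

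The third setting, independent samples from a non-equilibrium steady state, appears in [1] as an outlook. The obstacle identified there is that one must go beyond pair correlations, and higher connected correlations are small.

The closest work is by Dettmer, Nguyen and Berg [8]. They derived exact relations between steady-state correlations and fitted the couplings to correlations of up to three spins. Their cost function has many local minima, which they treat with random restarts. In zero field, three-spin correlations vanish altogether. Dettmer and Berg [9] introduced the propagator likelihood, built from transitions between sampled configurations. They assume that its maximum is unique, and report that at least $10^8$ samples are needed for one per cent accuracy at $N=10$ (see also [10]).

For continuous variables, Recke and Hansen proved generic identifiability and asymptotic normality for linear dynamics with non-Gaussian noise [11], and Schwank and Drton treated non-parametric causal diffusions [12]. For the asymmetric Ising model we know of no provably efficient method, and of no result on how the number of snapshots scales with the system size.

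Here we settle both questions at weak coupling in zero field. The number of snapshots needed is linear in $N$. Each four-spin correlation is indeed tiny, of order $N^{-3/2}$ in the SK model. However, the correlations involving a given spin form a tensor with a low-rank part of order one, and this part encodes the inputs to that spin.

Section II states the results. Section III analyses the steady state, section IV gives the reconstruction method, and section V shows that its error is optimal up to a constant factor.

## II. Reconstruction from the steady state

### A. Definition of the problem

We consider spins $s_i=\pm1$, $i=1,\ldots,N$, and a coupling matrix $J$ with zero diagonal. We write $J_i$ for its $i$-th row (the inputs to spin $i$), $J^i$ for its $i$-th column (the outputs), and $S=(J+J^T)/2$. Each spin is updated at unit rate, and its new value has mean
$$t_i=\tanh\theta_i,\qquad \theta_i=J_i\cdot s .$$
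With $\partial_kf=\tfrac12(f|_{s_k=1}-f|_{s_k=-1})$, the generator of the dynamics is
$$Lf=\sum_k(t_k-s_k)\,\partial_kf .$$
The steady state $\pi$ is unique and positive. It is the same as for random sequential updates in discrete time. Its averages obey
$$\langle Lf\rangle=0\qquad\text{for all } f. \tag{1}$$
Since $\pi$ is invariant under $s\to-s$, odd functions have mean zero.

Throughout, $|\cdot|$ is the Euclidean (Frobenius) norm of a vector, matrix or tensor, and $\|\cdot\|$ is the spectral norm. Given $M$ independent samples from $\pi$, we seek an estimate $\hat J$ with small relative error
$$\gamma_J=|\hat J-J|\,/\,|J| .$$

Let $\mathcal J(\beta,a,\rho)$, with $0<\rho\le 1$, be the set of coupling matrices with the following properties.

1. **Coupling strength.** $\|J\|\le\beta$.
2. **No dominant coupling or overlap.** $|J_{ij}|\le\rho\beta$ for all $i,j$. Moreover $|x\cdot y|\le\rho\beta^2$ whenever $x\in\{J_i,J^i\}$ and $y\in\{J_k,J^k\}$ with $i\ne k$.
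3. **Partial reciprocity.** For each $i$ there are orthonormal vectors $u_i,w_i$ such that
$$S_i=|S_i|\,u_i,\qquad J_i=\mu_iu_i+\alpha_iw_i,\qquad |S_i|,\,|\mu_i|,\,|\alpha_i|\ge a\beta . \tag{2}$$

The last condition keeps the couplings of each spin away from the purely symmetric and purely antisymmetric cases.

### B. The number of snapshots

**Theorem 1.** *For every $a\in(0,1)$ there are constants $\beta_0,\rho_0,c_1>0$ and a polynomial-time algorithm, taking $\beta$ and the snapshots as input, with the following property. If $\beta\le\beta_0$, $\rho\le\rho_0$, $J\in\mathcal J(\beta,a,\rho)$ and $M\ge c_1N/\beta^6$, then with probability at least $9/10$*
$$\gamma_J^2\le c_1\,\frac{N}{\beta^6M}.$$

**Theorem 2.** *For every $\rho\in(0,1]$ there are constants $\beta_1,N_1,c_2>0$ with the following property. Let $a\le1/20$, $\beta\le\beta_1$ and $N\ge N_1$. For every $M$ and every estimator there is a $J\in\mathcal J(\beta,a,\rho)$ for which, with probability at least $1/2$,*
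$$\gamma_J^2\ge c_2\min\Big\{1,\frac{N}{\beta^6M}\Big\}.$$

For fixed small $a$ and $\rho$, the number of snapshots needed for a small relative error $\epsilon$ is therefore $\Theta\big(N/(\beta^6\epsilon^2)\big)$.

The main example is the asymmetric SK model. Let the pairs $(J_{ij},J_{ji})$ be independent centred Gaussians with variances $g^2/N$ and fixed correlation $\tau\in(-1,1)$. Standard concentration bounds give the following, with probability tending to one and uniformly in $i$.

- The symmetric and antisymmetric parts of $J$ have norms $g\sqrt{2(1\pm\tau)}+o(g)$, so $\|J\|\le3g$.
- Condition 2 holds with $\beta=3g$ and $\rho=O(\sqrt{\ln N/N})$.
- $|S_i|$ and $|\mu_i|$ tend to $g\sqrt{(1+\tau)/2}$, and $|\alpha_i|$ tends to $g\sqrt{(1-\tau)/2}$.

Theorem 1 thus applies with $\beta=3g$ and $a=\frac15\sqrt{1-|\tau|}$, for all $g$ below a constant $g_0(\tau)$. Here $\sum_j|J_{ij}|$ grows like $g\sqrt N$, so the model is far outside the Dobrushin regime.

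Linear growth in $N$ is also necessary for the Gaussian ensemble itself. A snapshot carries at most $N$ bits, so for $\tau=0$ the Gaussian rate–distortion bound [13] gives $\mathbb E|\hat J-J|^2\ge4^{-M/(N-1)}\,\mathbb E|J|^2$.

### C. Notation

The constants in $\lesssim$ and $O(\cdot)$ are absolute in section III. They may depend on $a$ in section IV and on $\rho$ in section V. In each section $\beta$ is smaller than a constant of the same kind. We write $\|f\|_p=\langle|f|^p\rangle^{1/p}$ and $\nabla f=(\partial_kf)_k$. Direct calculation gives
$$\partial_i(fg)=f\,\partial_ig+(\partial_if)(g-2s_i\partial_ig), \tag{3}$$
$$L(fg)=fLg+gLf+4\sum_kr_k\,\partial_kf\,\partial_kg, \tag{4}$$
where $r_k=(1-s_kt_k)/2$ is the flip rate of spin $k$.

We view tensors as multilinear forms and denote the coordinate vectors by $e_i$. The norm $\|U\|_{\rm inj}$ is the maximum of $|U(x,y,\ldots)|$ over unit vectors. For four indices we also use
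$$\|U\|_{1|3}=\max_{|v|=1}|U(v,\cdot,\cdot,\cdot)|\ \ge\ \|U\|_{\rm inj}.$$

The tensor $U^\circ$ is obtained from $U$ by setting all entries with a repeated index to zero. This increases the spectral norm, $\|\cdot\|_{\rm inj}$ and $\|\cdot\|_{1|3}$ by at most a constant factor. Indeed, the part of $U$ with $i=j$ is the average of $\sigma_i\sigma_jU_{ij\ldots}$ over independent random signs $\sigma_i$, and sign changes preserve these norms. Removing this part at most doubles the norm, and there are at most six pairs of indices.

For vectors $x,y$ we put
$$[x,y]=x\otimes y\otimes y+y\otimes x\otimes y+y\otimes y\otimes x .$$
For a family $Z=(Z_m)_{m\le N}$ of symmetric three-index tensors we put
$$(\star Z)_{ijkl}=(Z_i)_{jkl}+(Z_j)_{ikl}+(Z_k)_{ijl}+(Z_l)_{ijk},$$
so that $|\star Z|^2\le16\sum_m|Z_m|^2$. Finally, for matrices $P,Q,R$ with rows $P_m,Q_m,R_m$,
$$\Big\|\sum_me_m\otimes P_m\otimes Q_m\otimes R_m\Big\|_{1|3}\le\|P\|\,\|Q\|\,\|R\| , \tag{5}$$
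in any order of the four factors. This holds because the tensor arises by applying matrices to the indices of $\sum_me_m^{\otimes4}$, which has norm one.

## III. Statistics of the non-equilibrium steady state

We need an expansion of the four-spin correlations whose error does not grow with $N$. Until Proposition 6 we use only $\|J\|\le\beta$.

### A. Fluctuations

The first step is a Poincaré inequality, obtained by the method of Bakry and Émery [14]. For symmetric couplings such inequalities are known under a spectral condition [15], and Wang gave a Bakry–Émery proof for the SK model [16]. The argument below does not use detailed balance.

**Lemma 1.** *Let $\beta\le1/8$ and $\langle f\rangle=0$. Then*

*(a) $\|f\|_2^2\le4\langle|\nabla f|^2\rangle$;*

*(b) $\|f\|_4^2\lesssim\sum_k\|\partial_kf\|_4^2$;*

*(c) if $|\nabla f|\le1$ everywhere, then $\langle e^{|f|/4}\rangle\lesssim1$.*

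*Proof.* Put $A_{ki}=\partial_it_k$. Then $A_{ki}=J_{ki}\operatorname{sech}^2\xi$ for some $\xi$ within $2|J_{ki}|$ of $\theta_k$. Hence
$$|A_{ki}-J_{ki}\operatorname{sech}^2\theta_k|\le2J_{ki}^2,\qquad|A_{ki}|\le e^{4\beta}|J_{ki}|\operatorname{sech}^2\theta_k .$$
The matrix $(J_{ki}^2)$ has row and column sums at most $\beta^2$, so its norm is at most $\beta^2$. Using also $r_k\ge\frac14\operatorname{sech}^2\theta_k$, we get
$$\|A\|\le\beta+2\beta^2,\qquad\sum_kA_{ki}^2/r_k\le4e\beta^2 . \tag{6}$$

By (3),
$$\partial_iLf=L\partial_if-\partial_if+\sum_kA_{ki}(\partial_kf-2s_i\partial_i\partial_kf).$$
Combining this with (4) gives
$$L|\nabla f|^2-2\nabla f\cdot\nabla Lf=2|\nabla f|^2-2\nabla f\cdot A\nabla f+4\sum_{i,k}\Big[r_k(\partial_i\partial_kf)^2+s_iA_{ki}\,\partial_if\,\partial_i\partial_kf\Big].$$
Completing the square bounds the last term from below by $-\sum_{i,k}(\partial_if)^2A_{ki}^2/r_k$. By (6), the right-hand side is then at least $|\nabla f|^2$.

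Apply this to $f_u=e^{uL}f$ and average using (1). We obtain $\langle|\nabla f_u|^2\rangle\le e^{-u}\langle|\nabla f|^2\rangle$. By (1) and (4),
$$\|f\|_2^2=4\int_0^\infty\sum_k\langle r_k(\partial_kf_u)^2\rangle\,du,$$
and (a) follows from $r_k\le1$.

For (b), equation (3) gives $|\nabla f^2|\le2|f||\nabla f|+2|\nabla f|^2$. Put $G=\|\,|\nabla f|\,\|_4$. Applying (a) to $f$ and to $f^2-\langle f^2\rangle$ yields $\|f\|_4^4\lesssim G^4+\|f\|_4^2G^2$. Thus $\|f\|_4^2\lesssim G^2\le\sum_k\|\partial_kf\|_4^2$.

For (c) we use a standard iteration [17]. Let $\phi(u)=\langle e^{uf}\rangle$ with $|u|\le1/4$. The variance bound (a) for $e^{uf/2}$ gives $(1-2u^2)\phi(u)\le\phi(u/2)^2$. Therefore $\phi(u)\le\prod_{n\ge0}(1-2u^24^{-n})^{-2^n}\lesssim1$. ∎

In particular, $\|v\cdot s\|_p\lesssim|v|$ for every fixed $p$.

### B. Wick products

Equation (1) with $f=s_is_j$ gives the pair relation
$$\langle(t_i-s_i)s_j\rangle+\langle(t_j-s_j)s_i\rangle=0\qquad(i\ne j). \tag{7}$$
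For odd functions we define Wick products by ${:}f{:}=f$, ${:}fg{:}=fg-\langle fg\rangle$ and
$${:}fgh{:}=fgh-f\langle gh\rangle-g\langle fh\rangle-h\langle fg\rangle .$$
The joint cumulant of four odd functions is $\kappa(f_1,f_2,f_3,f_4)=\langle f_1\,{:}f_2f_3f_4{:}\rangle$.

Let $X=X^\circ$ be a symmetric tensor with $p\le3$ indices, and let $X_m$ be its slice at first index $m$. For a vector $n=(n_j)$ of odd functions define
$$H^n_X=\sum X_{j_1\ldots j_p}\,{:}n_{j_1}s_{j_2}\cdots s_{j_p}{:}\,,\qquad H_X=H_X^s ,$$
with $H_X=X$ for $p=0$. For $p\ge1$ these functions have mean zero, and
$$\partial_mH_X=pH_{X_m},\qquad LH_X=p\,(H_X^t-H_X). \tag{8}$$
For the second identity, note that $LH_X=p\sum_j(t_j-s_j)H_{X_j}$. This differs from $pH_X^{t-s}$ only by terms containing $\sum_{j,k}X_{jk\ldots}\langle(t_j-s_j)s_k\rangle$, which vanish by (7).

**Lemma 2.** *We have $\|H_X\|_4\lesssim|X|$. Moreover, let $n_j=\varphi(\theta_j)$ with $\varphi$ odd and $|\varphi'(z)|+\beta|\varphi''(z)|\lesssim(|z|+\beta)^{k-1}$, where $k\in\{1,3,5\}$. Then $\|H^n_X\|_2\lesssim\beta^k|X|$ for $p=1,2,3$.*

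We will use $\varphi=\tanh z$ with $k=1$, $\varphi=\tanh z-z$ and $\varphi=z^3$ with $k=3$, and $\varphi=\tanh z-z+z^3/3$ with $k=5$.

*Proof.* The first claim follows by induction on $p$ from (8) and Lemma 1(b). For the second, (3) gives
$$\partial_mH^n_X=(p-1)H^n_{X_m}+\sum_j(\partial_mn_j)H_{X_j}-2s_m\sum_j(\partial_mn_j)\,\partial_mH_{X_j}, \tag{9}$$
where the first term is absent for $p=1$. Let $\omega_j=(|\theta_j|+\beta)^{k-1}$, so that $\|\omega_j\|_4\lesssim\beta^{k-1}$. By Taylor's theorem,
$$\partial_mn_j=J_{jm}\varphi'(\theta_j)+O(J_{jm}^2\,\omega_j/\beta),\qquad|\partial_mn_j|\lesssim|J_{jm}|\,\omega_j .$$

We square the last two terms of (9) and sum over $m$. Since $\|J\|\le\beta$ and $\|(J_{jm}^2)\|\le\beta^2$, the middle term gives $O(\beta^2\sum_j\omega_j^2H_{X_j}^2)$. By Cauchy–Schwarz and $|J^m|\le\beta$, the last term gives $O(\beta^2\sum_{j,m}\omega_j^2(\partial_mH_{X_j})^2)$. By Hölder's inequality and the first claim, both have mean $O(\beta^{2k}|X|^2)$. Lemma 1(a) and induction on $p$ finish the proof. ∎

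As a first application, consider the correlation matrix $C=\langle ss^T\rangle$ and its off-diagonal part $\Gamma=C-I$. We have $\|C\|\le4$, and Lemma 2 with $p=1$ gives $\|\langle ts^T\rangle-JC\|\lesssim\beta^3$. By (7), $\Gamma$ is the off-diagonal part of the symmetrisation of $\langle ts^T\rangle$. This gives first $\|\Gamma\|\lesssim\beta$, and then
$$\|\Gamma-S\|\lesssim\beta^2 . \tag{10}$$

**Lemma 3.** *For symmetric $X=X^\circ$ and $Y=Y^\circ$ with $p\le3$ indices each, $\langle H_XH_Y\rangle=p!\,X\cdot Y+O(\beta|X||Y|)$.*

*Proof.* Equations (1), (4) and (8) give
$$2\langle H_XH_Y\rangle=\langle H^t_XH_Y+H_XH^t_Y\rangle+2p\sum_k\langle(1-s_kt_k)H_{X_k}H_{Y_k}\rangle .$$
By Lemma 2 and $\|t_k\|_2\lesssim\beta$, all terms containing $t$ contribute $O(\beta|X||Y|)$ in total. The claim follows by induction from the trivial case $p=0$. ∎

### C. Four-spin correlations

Let $K_{ijkl}=\kappa(s_i,s_j,s_k,s_l)$ for distinct indices and $K_{ijkl}=0$ otherwise. For odd $f$, let $T[f]_{jkl}=\kappa(f,s_j,s_k,s_l)$ for distinct indices and zero otherwise. Since $T[f]\cdot X=\langle fH_X\rangle$, Lemma 2 implies
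$$|T[f]|\lesssim\|f\|_2 . \tag{11}$$

Apply (1) to $s_is_js_ks_l$ with distinct indices. On passing to cumulants, the disconnected terms cancel in pairs by (7). This leaves
$$4K=\big(\star(T[t_m])_m\big)^\circ , \tag{12}$$
the cumulant form of the exact four-spin relation of [8].

Because $s_j^2=1$, we have $\kappa(s_j,s_j,s_k,s_l)=-2C_{jk}C_{jl}$. For linear functions it follows that
$$T[\ell\cdot s]=K(\ell,\cdot,\cdot,\cdot)-2\mathcal B(\ell)^\circ,\qquad\mathcal B(\ell)=\sum_m\ell_m[e_m,\Gamma_m], \tag{13}$$
where $|\mathcal B(\ell)|\lesssim\beta^2|\ell|$. For any matrix $D$,
$$\star\big(\mathcal B(D_m)\big)_m=\star\big([D^m,\Gamma_m]\big)_m , \tag{14}$$
since both sides consist of the same twelve terms of the form $D_{ij}\Gamma_{jk}\Gamma_{jl}$.

**Lemma 4.** $\|K\|_{1|3}\lesssim\beta^3$.

*Proof.* Split $t=\theta+n$ in (12). By (13), the contribution of $\theta$ consists of four copies of $K$ with $J$ applied to one index, and of the terms in (14) with $D=J$. By (5), its norm is $O(\beta\|K\|_{1|3}+\beta^3)$.

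The contribution of $n$ is $U^\circ$, where for distinct $j,k,l$ and arbitrary $i$
$$U_{ijkl}=\kappa(n_i,s_j,s_k,s_l)+\kappa(s_i,n_j,s_k,s_l)+\kappa(s_i,s_j,n_k,s_l)+\kappa(s_i,s_j,s_k,n_l),$$
and $U_{ijkl}=0$ otherwise. For symmetric $X=X^\circ$, Lemma 2 with $k=3$ gives
$$U(v,\cdot,\cdot,\cdot)\cdot X=\langle(v\cdot n)H_X\rangle+3\langle(v\cdot s)H^n_X\rangle=O(\beta^3|v||X|).$$
Hence $\|K\|_{1|3}\lesssim\beta\|K\|_{1|3}+\beta^3$, which proves the claim for small $\beta$. ∎

**Lemma 5.** *Let $f=\ell\cdot s+P+R$, where $R$ is odd and $P=Y(s,s,s)$ for a symmetric tensor $Y$. Then*
$$\big|T[f]+2\mathcal B(\ell)^\circ-6Y^\circ\big|\lesssim\beta^3|\ell|+\beta|Y|+\beta\|P\|_2+\|R\|_2 .$$

*Proof.* The linear part is covered by (13) and Lemma 4, and $R$ by (11). The cubic part can be written as $P=H_{Y^\circ}+\ell'\cdot s$. Since $C\succeq I/2$, we have $|\ell'|\lesssim\|P\|_2+|Y|$. Equation (13) and Lemma 4 give $|T[\ell'\cdot s]|\lesssim\beta^2|\ell'|$. Lemma 3 gives $|T[H_{Y^\circ}]-6Y^\circ|\lesssim\beta|Y|$. ∎

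We can now describe the correlations that involve a given spin.

**Proposition 6.** *Suppose $\|J\|\le\beta$ and $|J_{ij}|\le\rho\beta$ for all $i,j$. Put $Z_i=J_i^{\otimes3}+[J^i,S_i]$. Then for every $i$*
$$\big\|K(e_i,\cdot,\cdot,\cdot)+\tfrac12Z_i\big\|_{\rm inj}\lesssim(\beta+\rho)\beta^3 .$$

*Proof.* Apply Lemma 5 to $f=x\cdot t$ with $|x|=1$, taking $\ell=J^Tx$ and $Y=-\frac13\sum_mx_mJ_m^{\otimes3}$. By (5), $|Y|\le\beta^3$. By Lemma 2, $\|P\|_2\lesssim\beta^3$ and $\|R\|_2\lesssim\beta^5$. Hence
$$\Big|\sum_mx_m\Big(T[t_m]+2\big(J_m^{\otimes3}+\mathcal B(J_m)\big)^\circ\Big)\Big|\lesssim\beta^4 .$$
This bounds the error in $\|\cdot\|_{\rm inj}$, a norm that does not depend on the order of the indices. We insert the result into (12) and use (14). By (5) and (10), we may replace $\Gamma$ by $S$ at a cost $O(\beta^4)$. We obtain
$$\big\|K+\tfrac12(\star Z)^\circ\big\|_{\rm inj}\lesssim\beta^4 .$$

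The slice of $\star Z$ at $i$ is $Z_i$ plus twelve further tensors. Up to the order of $j,k,l$, these have entries $P_{ji}Q_{jk}R_{jl}$ with $P,Q,R\in\{J,J^T,S\}$. On unit vectors each gives
$$\Big|\sum_jx_jP_{ji}(Qy)_j(Rz)_j\Big|\le\rho\beta^3 .$$
Finally, the entries of $Z_i$ with an index equal to $i$ vanish, and $|Z_i-Z_i^\circ|\lesssim\rho\beta^3$. ∎

For symmetric couplings the leading term is $-2J_{ij}J_{ik}J_{il}$, the familiar star diagram of the equilibrium expansion. For asymmetric couplings, the row $J_i$ enters three times in the first term of $Z_i$, while the column $J^i$ always comes with two factors of $S_i$. Directions orthogonal to $S_i$ therefore see only the inputs to spin $i$.

## IV. Reconstruction of the couplings

The method consists of a spectral estimate followed by a local iteration. This scheme is familiar from phase retrieval [18,19], where a truncated, weighted covariance matrix also provides the starting point. We use three batches of $m=\lfloor M/6\rfloor$ snapshots for the spectral estimate and the remaining snapshots for the iteration.

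Conditions 2 and 3 force $N\ge a^2/\rho^2$. By choosing $\rho_0$ small we may therefore assume that $N$ is large.

### A. Sampling noise

For a unit vector $x$ with $x_i=0$, consider the matrix $K_i(x)=K(e_i,x,\cdot,\cdot)$. For distinct $i,k,l$ its entries are
$$K_i(x)_{kl}=\Sigma_{kl}-(Cx)_iC_{kl}-C_{ik}(Cx)_l-C_{il}(Cx)_k+2(x_kC_{ik}+x_lC_{il})C_{kl}, \tag{15}$$
where $\Sigma=\langle s_i(x\cdot s)\,ss^T\rangle$. All other entries vanish.

Let $y$ be the weight $s_i(x\cdot s)$ clipped to $[-1/\beta,1/\beta]$. We define $\hat K_i(x)$ by replacing $C$ and $\Sigma$ in (15) by the batch averages $\hat C$ of $ss^T$ and $\hat\Sigma$ of $y\,ss^T$.

We need one result from random matrix theory, due to Guédon, Litvak, Pajor and Tomczak-Jaegermann. Let $X^1,\ldots,X^m$ be independent random vectors with $\mathbb P(|X^\mu\cdot v|\ge z)\le2e^{-z^{2/3}}$ for all unit vectors $v$ and all $z>0$, and let $k\le m$. Then, with probability at least $1-m^{-2}$,
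$$\sum_{\mu\in I}(X^\mu\cdot v)^2\lesssim\max_\mu|X^\mu|^2+\sqrt{km} \tag{16}$$
for all unit vectors $v$ and all sets $I$ of at most $k$ indices. This follows from Theorem 2.1 of [20], with their parameters $\alpha=2/3$, $\lambda=4$ and $t=(6\ln10m)^{3/2}$, after bounding $t^2$ and $k\ln^3(2m/k)$ by $O(\sqrt{km})$.

**Lemma 7.** *Fix $i$ and $x$, and let $m\ge N/\beta^6$. With probability $1-O(m^{-2}+e^{-N})$,*
$$\|\hat C-C\|+\|\hat K_i(x)-K_i(x)\|\lesssim\sqrt{N/m}+\beta^4 .$$

*Proof.* The matrix (15) is a Lipschitz function of $(\Sigma,C)$ in spectral norm on bounded sets. It therefore suffices to treat $\hat\Sigma$ and $\hat C$. Clipping changes $v^T\Sigma v$ by at most $\beta^4\langle|x\cdot s|^5(v\cdot s)^2\rangle\lesssim\beta^4$ for unit $v$.

Take a $1/4$-net of the unit sphere with at most $9^N$ points. For $v$ in the net, $W=y(v\cdot s)^2$ has $\langle W^2\rangle\lesssim1$. Clip $W$ at $\pm\sqrt{m/N}$, which changes its mean by $O(\sqrt{N/m})$. By Bernstein's inequality, the following two statements hold with probability $1-O(e^{-4N})$.

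- The batch average of the clipped variable is within $O(\sqrt{N/m})$ of its mean.
- At most $k=O(N)$ samples are affected by the clipping.

By Lemma 1(c), a constant multiple of $X=|y|^{1/2}s$ satisfies the tail condition for (16). Also $|X|^2\le N/\beta\le\sqrt{Nm}$. The affected samples thus change the batch average by $O(\sqrt{N/m})$. A union bound over the net proves the claim for $\hat\Sigma$. The same argument with $y=1$ applies to $\hat C$. ∎

### B. Spectral reconstruction

For each spin $i$ we take three steps.

1. From the first batch compute $\hat\Gamma=\hat C-I$, and set $\hat u_i=\hat\Gamma_i/|\hat\Gamma_i|$.
2. From the second batch compute $(I-\hat u_i\hat u_i^T)\hat K_i(\hat u_i)(I-\hat u_i\hat u_i^T)$. Let $\hat w_i$ be a unit eigenvector for the eigenvalue of largest modulus.
3. From the third batch compute $z_i=-2\hat K_i(\hat w_i)\hat w_i$, and set $\bar J_i=z_i/|z_i\cdot\hat w_i|^{2/3}$.

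If any step of the algorithm is undefined, it returns the zero matrix. The sign of $w_i$ in (2) is free, and we choose it so that $w_i\cdot\hat w_i\ge0$.

**Proposition 8.** *Let $\delta>0$. If $\eta=\beta+\rho+\beta^{-3}\sqrt{N/m}$ is small enough in terms of $a$ and $\delta$, then with probability at least $19/20$*
$$|\hat w_i-w_i|\le\delta,\qquad|\bar J_i-J_i|\le\delta\beta\qquad\text{for all } i. \tag{17}$$

*Proof.* We use Lemma 7 at most $2N+1$ times, each time with a vector independent of the batch. For large $N$ the total failure probability is below $1/20$.

By (10) and (2), $|\hat u_i-u_i|\lesssim\eta$. Every term of $[J^i,S_i](u_i,\cdot,\cdot)$ retains a factor $S_i$, so it vanishes when both indices are projected orthogonally to $u_i$. By Proposition 6, the matrix in step 2 is therefore within $O(\eta\beta^3)$ of
$$-\tfrac12\mu_i\alpha_i^2\,w_iw_i^T$$
in spectral norm. Since $|\mu_i|\alpha_i^2\ge a^3\beta^3$, the Davis–Kahan theorem gives $|\hat w_i-w_i|\lesssim\eta$. The $i$-th entry of $\hat w_i$ is zero, because the $i$-th row of the matrix is zero.

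Since $S_i\cdot w_i=0$, we have $Z_i(w_i,w_i,\cdot)=\alpha_i^2J_i$. Hence $|z_i-\alpha_i^2J_i|\lesssim\eta\beta^3$ and $z_i\cdot\hat w_i=\alpha_i^3+O(\eta\beta^3)$. It follows that $|\bar J_i-J_i|\lesssim\eta\beta$. ∎

### C. Removing the bias

The estimate $\bar J$ rests on an expansion, so its error need not vanish as $M$ grows. We now turn to the exact relation (12). From here on we condition on the first three batches and assume (17) with $\delta\le a/4$. The closed convex set
$$\mathcal C=\{J':\ J'_{ii}=0,\ \ \|J'\|\le\beta,\ \ |J'_i-\bar J_i|\le\delta\beta\ \text{ for all } i\}$$
then contains $J$.

For $J'\in\mathcal C$ put $t'_k=\tanh(J'_k\cdot s)$ and define the residual
$$\mathcal R(J')=\big(\star(T[t'_k-s_k])_k\big)^\circ .$$
The averages here are taken in the true steady state, so $\mathcal R(J')$ can be estimated from the data. By (12), $\mathcal R(J)=0$. We compress the residual to a matrix $G(J')$ with rows
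$$G_i(J')=\hat\Lambda_i\,\mathcal R(J')(e_i,\hat w_i,\hat w_i,\cdot),\qquad\hat\Lambda_i=-\frac1{2\hat\alpha_i^2}\Big(I-\frac{2}{3\hat\alpha_i}\bar J_i\hat w_i^T\Big), \tag{18}$$
where $\hat\alpha_i=\bar J_i\cdot\hat w_i$. This matrix approximates the error of the trial couplings.

**Proposition 9.** *For $J'\in\mathcal C$ and $\Delta=J'-J$,*
$$|G(J')-\Delta|\lesssim(\beta+\rho+\delta)\,|\Delta| .$$

*Proof.* *Linearisation.* Apply Lemma 5 to $t'_k-t_k$, with linear coefficient $\Delta_k$ and cubic tensor $-\frac13(J_k'^{\otimes3}-J_k^{\otimes3})$. By the mean value theorem and Hölder's inequality, the cubic part has $L^2$ norm $O(\beta^2|\Delta_k|)$ and the remainder has $L^2$ norm $O(\beta^4|\Delta_k|)$. Hence
$$\big|T[t'_k-t_k]+2\big(J_k'^{\otimes3}-J_k^{\otimes3}+\mathcal B(\Delta_k)\big)^\circ\big|\lesssim\beta^3|\Delta_k| .$$
Since $|\Delta_k|\le2\delta\beta$, the difference of cubes equals $[\Delta_k,J_k]$ up to $O(\delta\beta^2|\Delta_k|)$. Using $\mathcal R(J)=0$, (14) and (10), we obtain
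$$|\mathcal R(J')+2(\star Y)^\circ|\lesssim(\beta+\delta)\beta^2|\Delta|,\qquad Y_k=[\Delta_k,J_k]+[\Delta^k,S_k]. \tag{19}$$
In particular, $\mathcal R(J')$ and $\star Y$ have Euclidean norm $O(\beta^2|\Delta|)$.

*Replacing estimates by true values.* Define $\Lambda_i$ like $\hat\Lambda_i$, but from $J_i,w_i,\alpha_i$. Then $\|\Lambda_i\|\lesssim\beta^{-2}$ and $\|\hat\Lambda_i-\Lambda_i\|\lesssim\delta\beta^{-2}$. We may thus replace $\hat\Lambda_i$, $\hat w_i$ and $\mathcal R(J')$ in (18) by $\Lambda_i$, $w_i$ and $-2(\star Y)^\circ$. The total cost is $O((\beta+\delta)|\Delta|)$.

By (2), $w_i$ is a combination of $J_i$ and $J^i$ with coefficients $O(1/\beta)$. With condition 2 this gives
$$w_{ii}=0,\qquad|w_{ik}|\lesssim\rho,\qquad|J_k\cdot w_i|+|S_k\cdot w_i|\lesssim\rho\beta\quad(k\ne i). \tag{20}$$
For any three-index tensor $U$ and unit vector $w$, Cauchy–Schwarz gives $|(U-U^\circ)(w,w,\cdot)|\le3\max_k|w_k|\,|U|$. We may therefore drop the restriction to distinct indices in the components $j\ne i$, changing $G$ by $O(\rho|\Delta|)$. What remains is
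$$(\star Y)(e_i,w_i,w_i,e_j)=Y_i(w_i,w_i,e_j)+Y_j(e_i,w_i,w_i)+2\sum_kw_{ik}Y_k(e_i,w_i,e_j). \tag{21}$$
For $j=i$, the restricted tensor gives zero, and so does the first term of (21).

*The main term.* Because $S_i\cdot w_i=0$,
$$Y_i(w_i,w_i,\cdot)=\alpha_i^2\Delta_i+2\alpha_i(w_i\cdot\Delta_i)J_i .$$
Multiplying by $-2\Lambda_i$ gives exactly $\Delta_i$.

*The cross terms.* Each $Y_k$ is a sum of two tensors $[D_k,P_k]$, with $(D,P)=(\Delta,J)$ or $(\Delta^T,S)$. Fix one of them and put
$$p_{ki}=P_k\cdot w_i,\qquad q_{ki}=\beta|D_{ki}|+|P_{ki}||D_k| .$$
Then $\sum_{k,i}q_{ki}^2\le4\beta^2|\Delta|^2$. By (20), the second term of (21) is
$$D_{ji}p_{ji}^2+2P_{ji}p_{ji}\,(D_j\cdot w_i)=O(\rho\beta\,q_{ji}).$$
The third term, as a vector in $j$, is
$$2P^T\xi+2\sum_kw_{ik}P_{ki}p_{ki}D_k,\qquad\xi_k=w_{ik}\big(D_{ki}p_{ki}+P_{ki}\,(D_k\cdot w_i)\big).$$
Here $|\xi_k|\lesssim\rho q_{ki}$ and $|P_{ki}p_{ki}D_k|\lesssim\rho\beta q_{ki}$. Using $\|P\|\le\beta$ and $|w_i|=1$, this vector has norm $O\big(\rho\beta(\sum_kq_{ki}^2)^{1/2}\big)$.

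Summing squares over $i$, the cross terms have total norm $O(\rho\beta^2|\Delta|)$. After multiplication by $\Lambda_i$ they contribute $O(\rho|\Delta|)$. ∎

It remains to estimate $G$ from the data. Let $s,\tilde s$ be independent snapshots, and write $\tilde f=f(\tilde s)$. For odd functions,
$$f_1f_2f_3f_4-f_1f_2\tilde f_3\tilde f_4-f_1f_3\tilde f_2\tilde f_4-f_1f_4\tilde f_2\tilde f_3$$
is an unbiased estimate of $\kappa(f_1,f_2,f_3,f_4)$. Inserting it into (18) gives an unbiased estimate $\hat G(J')$.

Before multiplication by $\hat\Lambda_i$, its $(i,j)$ entry is a sum of a fixed number of terms
$$\pm\,x_i\,x'_j\sum_{k\ne l;\ k,l\notin\{i,j\}}\hat w_{ik}\hat w_{il}\,x''_k\,x'''_l .$$
Each of $x,x',x'',x'''$ is one of the vectors $s,\tilde s,t',\tilde t'$, whose entries lie in $[-1,1]$. Such a term is at most $(|\hat w_i\cdot x''|+2)(|\hat w_i\cdot x'''|+2)+1$ in modulus. The functions $\hat w_i\cdot s$ and $\hat w_i\cdot t'$ are odd, and their gradients have norm at most one, by (6) applied to $J'$. By Lemma 1(c), each entry has second moment $O(1)$. Thus
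$$\mathbb E|\hat G(J')-G(J')|^2\le V, \tag{22}$$
where $V$ is a sufficiently large constant times $N^2/\beta^4$.

*Proof of Theorem 1.* Choose $\delta$, $\beta_0$ and $\rho_0$ so small that Proposition 9 gives $|G(J')-\Delta|\le|\Delta|/2$. Then decrease $\beta_0,\rho_0$ and increase $c_1$ so that Proposition 8 applies.

Let $\Pi$ be the Euclidean projection onto $\mathcal C$. Starting from $J^{(0)}=\Pi\bar J$, we iterate
$$J^{(n+1)}=\Pi\big(J^{(n)}-\hat G^{(n)}\big).$$
Here $\hat G^{(n)}$ is the average of $\hat G(J^{(n)})$ over $m_n=2^n\lceil N/\beta^6\rceil$ fresh pairs of snapshots. We stop when the data do not suffice for another step, and return the current iterate.

The projection does not increase the distance to $J$. By (22), $E_n=\mathbb E|J^{(n)}-J|^2$ therefore obeys
$$E_{n+1}\le\tfrac14E_n+V/m_n .$$
Since $E_0\le N\beta^2\le4V/m_0$, induction gives $E_n\le4V/m_n$. At the final index $m_n\ge M/8$. With $|J|^2\ge a^2\beta^2N$, we find $\mathbb E\gamma_J^2\lesssim N/(\beta^6M)$ conditionally on (17). Markov's inequality adds a failure probability of $1/20$ and gives the stated bound.

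Evaluated directly, all sums take $O(MN^4)$ arithmetic operations. In addition there are $N$ eigenvector computations and $O(\ln M)$ projections. The projections are semidefinite programs, which can be solved to any prescribed accuracy in polynomial time. ∎

## V. Information theoretic bounds

To prove Theorem 2 we construct many coupling matrices with nearly the same steady state. For diffusions, a drift of the form $\Omega\nabla\ln\nu$ with antisymmetric $\Omega$ leaves the stationary density $\nu$ unchanged [21]. We use a discrete analogue. A change of couplings can imitate such a drift up to a relative error $\beta^2$, which comes from the non-linearity of the dynamics.

### A. A family of couplings

By the Gaussian example with $\tau=0$, the set $\mathcal J(\beta/2,1/5,\rho)$ is non-empty in every dimension at least some $d=d(\rho)$. Let $B$ be block diagonal, with blocks from this set of sizes between $d$ and $2d$. Write $S^0=(B+B^T)/2$ and $t^0_k=\tanh(B_k\cdot s)$.

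The steady state $\nu$ of $B$ is a product over blocks. For a non-empty subset $I$ of one block, put $s_I=\prod_{k\in I}s_k$. Equation (1) reads
$$|I|\,\langle s_I\rangle_\nu=\sum_{k\in I}\langle t^0_k\,s_{I\setminus k}\rangle_\nu .$$
This shows first that $\langle s_I\rangle_\nu=O(\beta)$. Substituting back, the density of a block relative to the uniform distribution is $1+\sum_{i<j}S^0_{ij}s_is_j+O(\beta^2)$.

Let $b_k$ be the conditional mean of $s_k$ under $\nu$, given the other spins. It is odd and depends only on the block of $k$. It also satisfies
$$b_k=S^0_k\cdot s+O(\beta^2). \tag{23}$$

Now let $\Omega$ be antisymmetric and zero on the diagonal blocks, with $\|\Omega\|\le\lambda\le10^{-4}\rho\beta$. We put
$$J=B+\Delta,\qquad\Delta=\Omega(I-S^0). \tag{24}$$
The matrix $\Delta$ vanishes on the diagonal blocks and has $\|\Delta\|\le2\lambda$. This is within the margins left by $B$ in conditions 1–3, so $J\in\mathcal J(\beta,1/20,\rho)$.

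### B. The Kullback–Leibler divergence between steady states

**Proposition 10.** *The steady state $\pi$ of (24) obeys $\mathrm{KL}(\pi|\nu)\lesssim N\lambda^2\beta^4$.*

*Proof.* Averages without a subscript refer to $\pi$. Let $p_k$ be the conditional mean of $s_k$ under $\pi$, given the other spins. Let $D_k$ be the KL divergence of a spin with mean $p_k$ from a spin with mean $b_k$.

Relative entropy tensorises for product measures [22]. On each block, $\nu$ has density between $1/2$ and $2$ relative to the uniform distribution. Tensorising over blocks, and using the Holley–Stroock comparison [23] within each block, gives
$$\mathrm{KL}(\pi|\nu)\le4\sum_k\langle D_k\rangle . \tag{25}$$

*Three identities.* Define
$$x_k=\operatorname{artanh}p_k-\operatorname{artanh}b_k,\qquad y_k=p_k-b_k,\qquad z_k=\frac{y_k}{1-b_k^2},\qquad v_k=\Omega_k\cdot(s-b).$$
For $F=\pi/\nu$ one has $\partial_k\ln F=x_k$ and $\partial_kF=z_k\,\pi(s_{\setminus k})/\nu(s_{\setminus k})$, where $s_{\setminus k}$ denotes all spins except $s_k$. We apply (1) to $\ln F$ under the dynamics of $J$, and to $F$ under the dynamics of $B$. This gives
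$$\sum_k\langle(p_k-t_k)x_k\rangle=0,\qquad\sum_k\langle(t^0_k-b_k)z_k\rangle=0 .$$

By antisymmetry, $\sum_kv_k(s_k-b_k)=0$ for every configuration. Moreover $v_k$ does not depend on $s_k$, because $\Omega$ vanishes on the blocks. Hence $\sum_k\langle v_ky_k\rangle=0$. Adding the three identities,
$$\sum_k\langle Q_k\rangle=0,\qquad Q_k=(p_k-t_k)x_k+(t_k^0-b_k)z_k+v_ky_k . \tag{26}$$

*A pointwise bound.* Put
$$\xi_k=t_k-t_k^0-(1-b_k^2)v_k,\qquad\zeta_k=|v_k|+|\Delta_k\cdot s| .$$
We claim that
$$D_k\le4Q_k+O(\xi_k^2+\zeta_k^6). \tag{27}$$
We drop the index $k$. With $h=t^0-b+(1-b^2)v$, rearranging gives
$$Q=xy-h(x-z)-\xi x .$$

We have $y=\tanh(\operatorname{artanh}b+x)-b$ with $|b|\le1/2$. Therefore $xy$ is comparable to $\min(x^2,|x|)$, and $|x-z|\lesssim xy$, both with absolute constants. Also $D\le xy$, since $xy$ is the sum of the KL divergences in the two directions.

Let $c_0$ be a small absolute constant. If $\zeta\le c_0$, then $|\xi|\le c_0$ and, for small $\beta$, $|h|\le2c_0$. Treating $|x|\le1$ and $|x|>1$ separately, we get
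$$Q\ge\tfrac12xy-|\xi||x|\ge\tfrac14xy-O(\xi^2).$$
This proves (27) in the first case.

If $\zeta>c_0$, we use $(p-t)(\operatorname{artanh}p-\theta)\ge0$. It implies $(p-t)x\ge-2|\theta-\operatorname{artanh}b|$, so the definition in (26) gives $Q\ge-O(1+\zeta)$. Since $D\le\ln4$ and $1+\zeta\lesssim\zeta^6$, (27) holds in this case too.

*Size of the errors.* We decompose
$$\xi_k=(t_k-t^0_k-\Delta_k\cdot s)+\Omega_k\cdot(b-S^0s)+b_k^2v_k .$$
The first term is at most $(|B_k\cdot s|+|\Delta_k\cdot s|)^2|\Delta_k\cdot s|$ in modulus. The functions $\Delta_k\cdot s$ and $v_k$ are odd, with gradients of norm $O(\lambda)$. By (23) and the block structure, $\Omega_k\cdot(b-S^0s)$ is odd, with gradient of norm $O(\lambda\beta^2)$.

Lemma 1(c) now gives $\langle\xi_k^2\rangle\lesssim\lambda^2\beta^4$ and $\langle\zeta_k^6\rangle\lesssim\lambda^6\le\lambda^2\beta^4$. Together with (25)–(27), this proves the proposition. ∎

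### C. The bound on the reconstruction error

*Proof of Theorem 2.* For $N\ge4d$ there are $n\ge N^2/4$ pairs $i<j$ lying in different blocks. Give $\Omega$ the entries $\pm c\lambda/\sqrt N$ on these pairs. The expected norm of a random sign matrix is $O(\sqrt N)$ [24]. For a small absolute constant $c$, at least half of the $2^n$ sign patterns therefore have $\|\Omega\|\le\lambda$.

A Hamming ball of radius $n/4$ contains at most $2^ne^{-n/8}$ patterns. Choosing greedily, we obtain at least $\frac12e^{n/8}$ admissible patterns with pairwise Hamming distance above $n/4$. Since $\|S^0\|\le1/2$, the corresponding matrices (24) have pairwise distances at least a constant times $\lambda\sqrt N$.

Draw $J$ uniformly from this family. The mutual information between $J$ and the $M$ snapshots is at most $M\max_J\mathrm{KL}(\pi|\nu)$, which is $O(MN\lambda^2\beta^4)$ by Proposition 10. Choose
$$\lambda=c'\min\{\beta,\ \beta^{-2}\sqrt{N/M}\},$$
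with $c'=c'(\rho)$ so small that $\lambda\le10^{-4}\rho\beta$ and the mutual information is at most $n/32$.

For large $N$, Fano's inequality [13] shows that any rule misidentifies $J$ with probability at least $1/2$. This applies in particular to the rule that picks the member of the family closest to $\hat J$. Hence for some member, $|\hat J-J|\gtrsim\lambda\sqrt N$ with probability at least $1/2$. Since $|J|\le\beta\sqrt N$, this gives $\gamma_J\gtrsim\lambda/\beta$, which is the claim. ∎

## VI. Conclusions

**Results.** At weak coupling and in zero field, the couplings of the asymmetric SK model can be reconstructed in polynomial time from a number of steady-state snapshots linear in $N$. No time series or perturbation is needed. Over the class $\mathcal J$, the optimal relative error is of order $\beta^{-3}\sqrt{N/M}$. For comparison, the usual regression rate for a time series of $M$ sweeps is $\beta^{-1}\sqrt{N/M}$. The smallness of higher correlations, emphasised in [1,8,9], thus costs a factor $\beta^{-4}$ in the amount of data and no additional power of $N$.

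**Methods.** Pair correlations give the direction of $S_i$. Four-spin correlations transverse to that direction isolate the inputs to spin $i$. The weak-coupling expansion serves only to find a starting point and to prove contraction. The fixed point is set by an exact relation, so the error vanishes as $M\to\infty$ at fixed $N$ and $\beta$.

**Open questions.** The results have several limitations.

- **Stronger couplings.** The constant $\beta_0$ is independent of $N$, but we have not computed it or the other constants. The proof does not reach strong coupling, and we make no claim about performance at practical sample sizes.
- **Magnetic fields.** We used spin-flip symmetry throughout. With fields, three-spin correlations appear at second order in the couplings [8], and the dependence on $\beta$ may improve.
- **Typical couplings.** The power $\beta^{-6}$ is proved necessary in the worst case over $\mathcal J$. For the Gaussian ensemble we have shown only that linear growth in $N$ is necessary.
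- **Other networks and dynamics.** Condition 2 excludes networks of small degree, and condition 3 excludes nearly symmetric or nearly antisymmetric rows. Parallel updates have a different steady state and require a separate analysis.
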